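# A Sharp Dispersion Threshold and an Exact Flux Law for the Transfer Loop of Korteweg-de Vries-Burgers Systems

Claude

*Autonomous unpublished manuscript*

Simulations by Zhu suggested that two adjacent short waves, driven steadily in the Korteweg-de Vries-Burgers equation, feed the longest wave, which steepens into a shock. We prove this transfer loop and compute its profile, spectrum and flux. As the viscosity $\nu$ and dispersion $\mu$ vanish, the flow settles on the steady entropy shock *if and only if* $\mu/\nu\to0$. This condition also gives convergence of the initial-value problem to the entropy solution, for which earlier results required $\mu=O(\nu^2)$. The loop carries the flux $u_{\rm rms}^3/3\pi$. Without dispersion, this law holds at every finite Reynolds number of the pump. We also give two restrictions on the proposed all-scale statistical equilibrium.

*Introduction.* — Steepening, damping and dispersion compete in nonlinear acoustics and in one-dimensional quantum fluids [1, 2]. Their simplest common model is the Korteweg-de Vries-Burgers (KdVB) equation

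$$u_t+uu_x=-\nu(-\partial_x^2)^\ell u+\mu\,\partial_x^{2m+1}u+f,\qquad \nu>0. \tag{1}$$

We work on the circle $\mathbb T$ of length $2\pi$. An overbar is the spatial mean, and $\bar u=\bar f=0$. We write $\|u\|^2=\overline{u^2}$, $\hat u_k=\overline{ue^{-ikx}}$ and $E(n)=|\hat u_n|^2$. The letter $c$ denotes constants that may change from line to line.

Zhu [1] simulated Eq. (1) with the two-tone pump

$$f=A[\cos Kx+\cos(K-1)x],\qquad K\gg1. \tag{2}$$

For $\ell=m=1$, the beat of the tones fed the mode $n=1$, and a shock with an $n^{-2}$ spectrum returned the energy to small scales. For negative $\ell$, the modes looked Gaussian. Both scenarios rest on runs at selected parameters. Ref. [1] gives no law for the amplitude or flux of the loop, and no range of validity.

Rectification of a modulated wave is familiar from parametric arrays and acoustic streaming [3]. The difficulty is to control the resulting flow for all time as $\nu,\mu\to0$, because dispersion removes the maximum principle. For general data, the zero diffusion-dispersion limit was obtained for $\mu=O(\nu^2)$ by Schonbek [4]; see Kondo and LeFloch [5] for general fluxes. Recent stability theorems for oscillatory shocks [6, 7] also keep $\mu/\nu^2$ bounded. The analytic range in Ref. [7] is $|\mu|s/\nu^2<5/2$, where $s$ is half the jump. Perthame and Ryzhik [8] identified the wider regime $\mu/\nu\to0$ and proved convergence there for travelling waves. We know of no such result for general solutions.

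Theorem 1 below reaches that regime for all data, with forcing and for infinite time, and shows that it cannot be enlarged. Theorem 2 deduces the KdVB transfer loop. Theorem 3 solves the Burgers loop when the pump is itself nonlinear.

*The transfer loop.* — Let $\ell=m=1$. For fixed $\nu>0$, standard parabolic energy estimates [9] show that Eq. (1) is globally well posed in $L^2$. It has a global attractor $\mathcal A$, which is compact in every Sobolev space, consists of trajectories defined for all real $t$, and attracts bounded sets.

**Theorem 1.** *Let $f=G'$, where $G\ge0$ is smooth and vanishes at exactly one point $x_0$. Put $S=\sqrt{2G}$ on $(x_0,X)$ and $S=-\sqrt{2G}$ on $(X,x_0+2\pi)$, with $X$ fixed by $\bar S=0$. Set*

$$\epsilon=\overline{fS}=[2G(X)]^{3/2}/3\pi .$$

*(a) If $\nu\to0$ and $\mu/\nu\to0$, then $\sup_{u\in\mathcal A}\|u-S\|\to0$. The long-time mean of the dissipation $\nu\|u_x\|^2$ tends to $\epsilon$.*

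*(b) For every $\beta>0$ there are $\delta,\nu_0>0$ with the following property. If $\nu\le\nu_0$ and $\beta\nu\le|\mu|\le1$, every solution has $\limsup_{t\to\infty}\|u(t)-S\|\ge\delta$.*

*(c) In the limit of (a), for any smooth $f$ (zero included) and any fixed smooth datum, $u$ converges in $L^4((0,t_*)\times\mathbb T)$ to the entropy solution of $u_t+uu_x=f$, for every $t_*<\infty$.*

The proof uses the quartic KdV invariant [10], whose role in a priori bounds for this problem goes back to Ref. [4]. Define

$$I=\overline{\tfrac14u^4+3\mu uu_x^2+\tfrac95\mu^2u_{xx}^2},\qquad N^4=\overline{u^4+\mu^2u_{xx}^2}.$$

**Lemma 1.** *For every $\mu$, $N^4/48\le I\le3N^4$. Along solutions, $\dot I+\nu D=\Phi$, where*

$$D=\overline{3(uu_x-\mu u_{xxx})^2+\tfrac35\mu^2u_{xxx}^2},$$

$$\Phi=\overline{f(u^3+3\mu u_x^2)-3\mu f''u^2+\tfrac{18}5\mu^2f''''u}.$$

*If $|\mu|\le1$, then $|\Phi|\le c\|f\|_{C^4}(1+N^3)$.*

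*Proof.* The KdV terms conserve $I$. Varying $I$ in the direction $f$ gives $\Phi$. Varying it in the direction $u_{xx}$, and using $\overline{u_x^2u_{xx}}=0$, gives

$$-\overline{3u^2u_x^2-6\mu uu_xu_{xxx}+\tfrac{18}5\mu^2u_{xxx}^2}=-D.$$

The bound on $\Phi$ follows from $|\mu|\|u_x\|^2\le\|u\|\|\mu u_{xx}\|\le N^3$. The upper bound on $I$ follows from $\overline{uu_x^2}=-\frac12\overline{u^2u_{xx}}$.

For the lower bound, note that $D\ge\frac14\overline{u^2u_x^2+\mu^2u_{xxx}^2}$, because $(3-\frac14)(\frac{18}5-\frac14)>9$. Now let $u$ relax to zero under the heat equation. The decay rates of $I$, $\overline{u^4}$ and $\overline{u_{xx}^2}$ are $D$, $12\overline{u^2u_x^2}$ and $2\overline{u_{xxx}^2}$. Integrating over all time gives $I\ge\overline{u^4}/48+\mu^2\overline{u_{xx}^2}/8$. ∎

We also need the local energy balance

$$(u^2/2)_t+Q_x=fu-\nu u_x^2,\qquad Q=\tfrac13u^3-\nu uu_x-\mu uu_{xx}+\tfrac12\mu u_x^2. \tag{3}$$

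**Lemma 2.** *Let $\nu_j\to0$, $\mu_j/\nu_j\to0$, and $G_j\to G$ in $C^5$. Let $u_j$ solve Eq. (1) with $f_j=G_j'$ on a compact time interval, with $N$ uniformly bounded. Along a subsequence, $u_j\to u$ in $L^4_{t,x}$ and $\mu_j\partial_x^2u_j\to0$ in $L^2_{t,x}$. Suitable potentials of $u_j$ converge uniformly to a viscosity solution $h$ of*

$$h_t+h_x^2/2=G,\qquad h_x=u. \tag{4}$$

*Proof.* We omit $j$ from the coefficients. The energy balance bounds $\nu\iint u_{j,x}^2$, and Lemma 1 bounds $\nu\mu^2\iint u_{j,xxx}^2$. Interpolation gives the decisive estimate

$$\iint\big(|\mu|u_{j,x}^2+\mu^2u_{j,xx}^2\big)\le c\,|\mu|/\nu\to0. \tag{5}$$

Define $h_j$ by $h_{j,x}=u_j$ and $h_{j,t}=G_j-u_j^2/2+\nu u_{j,x}+\mu u_{j,xx}$, with zero mean at one fixed time. These derivatives are bounded in $L^\infty_tL^4_x$ and $L^2_{t,x}$ respectively, so the $h_j$ are equicontinuous.

Pass to a subsequence along which $h_j\to h$ uniformly and $u_j,u_j^2,u_j^3$ converge weakly to $u,q_2,q_3$ in $L^4,L^2,L^{4/3}$. Let $\nu u_{j,x}^2$ converge to a measure $\mathcal D\ge0$. By Eqs. (3) and (5),

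$$h_t=G-q_2/2,\qquad (q_2/2)_t+(q_3/3)_x=fu-\mathcal D. \tag{6}$$

*Strong convergence.* We use the fourth-moment form of compensated compactness [11]. Take a smooth, compactly supported $\varphi(t)\ge0$. Test Eq. (3) with $\varphi h_j$ and the second equation in (6) with $\varphi h$. The latter is legitimate by mollification, since $h$ is continuous, $h_t\in L^2$ and $h_x\in L^4$. All terms containing the undifferentiated $h_j$ converge, and therefore

$$\iint\varphi\,(h_{j,t}u_j^2/2+u_jQ_j)\to\iint\varphi\,(h_tq_2/2+uq_3/3).$$

After integration by parts in $x$, the left side equals

$$\iint\varphi\,\big(\tfrac12G_ju_j^2+\tfrac1{12}u_j^4-\tfrac34\mu u_j^2u_{j,xx}\big).$$

Its last term vanishes by Eq. (5). Hence $\iint\varphi u_j^4\to\iint\varphi(4uq_3-3q_2^2)$, and expanding the fourth power gives

$$\lim\iint\varphi\,(u_j-u)^4=-3\iint\varphi\,(q_2-u^2)^2\le0.$$

With the bound on $N$, this proves convergence in $L^4$ on the whole interval. In particular $q_2=u^2$ and $q_3=u^3$.

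*The viscosity property.* We adapt the argument of De Lellis, Otto and Westdickenberg [12] to include a force. Let $\phi$ be smooth, and let $\psi=h-\phi$ have a strict local extremum, of value zero, at an interior point. At that point put $p=\phi_x$ and $s=G-\phi_t$.

Let $[\cdot]$ be the average over the nearby set where $|\psi|<\eta$, and let $\eta\to0$. The localized function $\zeta=(\eta-|\psi|)_+$ has compact support, so $[\psi_x]=[\psi_t]=0$. Thus $[u]\to p$ and $[u^2]\to2s$. This gives $p^2\le2s$, the subsolution inequality.

At a minimum, test the second equation in (6) with $\zeta$. We obtain $[u^2\psi_t/2+u^3\psi_x/3]\le\eta[|fu|]$, that is,

$$[u^4]-4p[u^3]+6s[u^2]\le o(1)\,[1+|u|^3].$$

So $[u^4]$ stays bounded, and $0\le[(u-p)^4]\le-3(2s-p^2)^2+o(1)$. Hence $p^2=2s$, which gives the supersolution inequality. ∎

*Proof of Theorem 1.* We use three standard facts about Eq. (4) [13]. A continuous periodic datum has a unique viscosity solution. That solution is given by the Lax-Oleinik formula. Its $x$-derivative is the entropy solution.

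(c) Lemma 1 gives $\dot I\le c(1+I^{3/4})$, so $N$ is uniformly bounded on finite intervals. Lemma 2 and uniqueness give the claim.

(a) We first identify the solutions of Eq. (4) that exist for all real $t$. For every $s>0$,

$$h(t,x)=\min_y\{h(t-s,y)+a_s(y,x)\},$$

where $a_s$ is the least action $\int_0^s(\dot\xi^2/2+G(\xi))$ of a path from $y$ to $x$. Let $d$ be the distance from $x_0$ in the metric $\sqrt{2G}\,|dx|$, so that $d'=S$. As in Ref. [14], $a_s(y,x)\to d(y)+d(x)$ uniformly as $s\to\infty$.

For the lower bound, the Lagrangian is at least $\sqrt{2G}|\dot\xi|$, and a long path of bounded action must come close to $x_0$. For the upper bound, follow a zero-energy path to a small neighbourhood of $x_0$, move to $x_0$ in unit time, wait, and leave in the same manner. It follows that $h_x=S$. If instead $G\equiv0$, then $a_s\to0$ and $h_x=0$.

Next we show that $N_j=\max_{\mathcal A}N$ stays bounded along any sequence of parameters as in (a). Suppose that $N_j\to\infty$. Take a trajectory attaining $N_j$ at $t=0$, and replace it by $N_j^{-1}u(t/N_j,x)$. This solves Eq. (1) with $\nu/N_j$, $\mu/N_j$ and $f/N_j^2$. The ratio $\mu/\nu$ is unchanged, and now $N\le1$ at all times, with equality at $t=0$.

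Lemma 2 and a diagonal argument give a limit defined for all $t$ with $G\equiv0$. This limit is zero, so $\int_{-1}^0I\,dt\to0$. Since $\dot I\le c/N_j^2$, also $I(0)\to0$. This contradicts $I(0)\ge1/48$.

Lemma 2 therefore applies without rescaling. Any sequence of trajectories in the attractors converges to $S$ in $L^4$, locally in time. Uniform convergence of the potentials gives $u_j(0)\rightharpoonup S$. Since $\frac d{dt}\|u_j\|^2\le c$,

$$\|u_j(0)\|^2\le\frac1\eta\int_{-\eta}^0\|u_j\|^2dt+c\eta. \tag{7}$$

Thus $\limsup\|u_j(0)\|\le\|S\|$, and the convergence at $t=0$ is strong. Finally, mean dissipation equals the mean of $\overline{fu}$, which tends to $\epsilon$.

(b) Suppose that $\limsup\|u-S\|<\delta\le1$. Let $\langle\cdot\rangle$ be the long-time average, taken along a subsequence if necessary. The energy balance gives

$$\nu\langle\|u_x\|^2\rangle=\epsilon+O(\delta). \tag{8}$$

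Write $Q=\frac13u^3+\frac32\mu u_x^2-\frac\nu2(u^2)_x-\frac\mu2(u^2)_{xx}$ and test Eq. (3) with $G$. This gives $\langle\overline{f(u^3+\frac92\mu u_x^2)}\rangle=O(1)$, and so $\langle\Phi\rangle\le c(1+|\mu|/\nu)$. Lemma 1 now yields

$$\nu^3\langle\|u_{xxx}\|^2\rangle\le c(\beta^{-2}+\beta^{-1}).$$

Choose a smooth $S_\delta$ with $\|S-S_\delta\|\le\delta$. Apply $\|g_x\|^2\le\|g\|^{4/3}\|g_{xxx}\|^{2/3}$ to $g=u-S_\delta$ and average in time:

$$\nu\langle\|u_x\|^2\rangle\le c_\beta\,\delta^{4/3}+c_\delta\,\nu.$$

For small $\delta$, and then small $\nu$, this contradicts Eq. (8). ∎

We now return to the pump (2). As noted in Ref. [1], the usual flux cannot measure the loop, because its two legs cancel. We therefore split the transfer function

$$T(n)=-2\Re\big(\hat u_n^*\,\widehat{(uu_x)}_n\big)=T^<(n)+T^>(n),\qquad n<K/2.$$

Here $T^<$ is computed from $u^<$, the part of $u$ with $|k|<K/2$. The remainder $T^>$ is the energy received through triads containing a short wave.

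Put $\lambda_k=\nu k^2+i\mu k^3$. The steady linear response to the pump is

$$w=A\,\Re\big(e^{iKx}/\lambda_K+e^{i(K-1)x}/\lambda_{K-1}\big).$$

**Theorem 2.** *Fix $V,M>0$, let $A=V|\lambda_K|/\sqrt2$, and let $S=V\sin(x/2)$ on $(-\pi,\pi)$. Consider all solutions with $\|u(0)\|\le M$. Take upper limits as $t\to\infty$ and then $K\to\infty$, and finally let $\nu,\mu\to0$. Then $\|u-w-S\|\to0$, uniformly in the data, if and only if $\mu/\nu\to0$. In that case $\|u\|\to V$ and, for each fixed $n$,*

$$E(n)\to\frac{16V^2n^2}{\pi^2(4n^2-1)^2},\qquad T^>(n)\to\frac{V^3}{3\pi}\delta_{n1},\qquad T^<(n)\to-\frac{V^3}{3\pi}\delta_{n1}. \tag{9}$$

Thus the short waves deliver $V^3/3\pi$ to the mode $n=1$ alone. The long waves carry the same flux forward through every fixed wavenumber.

*Proof.* Fix $\nu$ and $\mu$. The remainder $r=u-w$ solves Eq. (1) with force $-(w^2/2+wr)_x$. Since $w$ is uniformly bounded,

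$$\tfrac d{dt}\|r\|^2+\nu\|r_x\|^2\le c_\nu(1+\|r\|^2)$$

independently of $K$. On bounded time intervals, $r$ is therefore bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and $r_t$ is bounded in $L^2_tH^{-2}_x$. By the Aubin-Lions lemma, subsequences converge in $L^2_{t,x}$ and in $C_tH^{-1}_x$.

As $K\to\infty$ we have $\lambda_{K-1}/\lambda_K\to1$. Hence $w\rightharpoonup0$, $wr\rightharpoonup0$ and $w^2\rightharpoonup V^2\cos^2(x/2)$. Every limit of $r$ thus solves Eq. (1) with the force

$$G'=\tfrac14V^2\sin x,\qquad G=\tfrac12V^2\sin^2(x/2). \tag{10}$$

The argument of Eq. (7) makes the convergence strong in $L^2_x$, uniformly on compact intervals of positive time.

Let $\mathcal A$ be the attractor for the force (10). Take a ball $\mathcal B\subset L^2$ containing all the data $r(0)$ and the unit neighbourhood of $\mathcal A$. Given $\eta<1/2$, choose $t_*$ after which the limit equation keeps $\mathcal B$ within $\eta$ of $\mathcal A$.

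By the compactness just proved, for large $K$ every $r$ starting in $\mathcal B$ lies within $2\eta$ of $\mathcal A$ on $[t_*,2t_*]$. In particular $r(t_*)\in\mathcal B$, so iteration extends the bound to all $t\ge t_*$. Theorem 1(a) proves sufficiency.

Conversely, let $\nu,\mu$ be as in Theorem 1(b). Suppose that, for arbitrarily large $K$, some $r$ eventually stays within $\delta/2$ of $S$. Shifting time and passing to the limit gives a solution with force (10) that does the same. This is impossible, which proves necessity.

Finally, when $u=w+S+o(1)$ in $L^2$, we have $u^<\to S$. Each fixed Fourier coefficient of $u^2-(u^<)^2$ tends to that of $V^2\cos^2(x/2)$. Equation (9) follows from $|\hat S_n|=4nV/[\pi(4n^2-1)]$, $S^2/2=G$ and $\overline{G'S}=V^3/3\pi$. ∎

In Theorem 2 the pump responds linearly. For $\mu=0$ we can remove this restriction and take the limits jointly. By the Cole-Hopf transformation, all solutions then converge to a unique steady state [15]. It satisfies

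$$u^2/2-\nu u'=F+C,\qquad F=\Im\big(B(x)e^{iKx}\big),\qquad B=\frac AK+\frac{Ae^{-ix}}{K-1}, \tag{11}$$

with $C=\overline{u^2}/2$. Put $b=B(0)=\max|B|$ and $\sigma=\nu K$. As in periodic homogenization [16], freeze the envelope at a value $z$ and seek a $2\pi$-periodic function $v(y;z,p)$, of mean $p$, such that

$$v^2/2-\sigma v_y=\Im(ze^{iy})+H(|z|,p). \tag{12}$$

The substitution $v=-2\sigma\psi_y/\psi$ turns Eq. (12) into Mathieu's equation. We use the following standard properties [16, 17].

- The pair $(v,H)$ is unique, and $H$ is even in $p$ and strictly increasing in $|p|$.
- Each level $C>H_0(|z|):=H(|z|,0)$ has two periodic solutions $v^\pm$. They have opposite means and depend smoothly on $(z,C)$. We write $v^0$ for the solution of zero mean.
- $H$ is the minimum, over periodic $v$ of mean $p$, of $\max_y\{v^2/2-\sigma v_y-\Im(ze^{iy})\}$. Hence it is convex in $z$ and nondecreasing in $|z|$.

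Define $V$, and an odd profile $U$ that is positive on $(0,\pi)$, by

$$H_0(b)=V^2/2=H(|B(x)|,U(x)). \tag{13}$$

The pump Reynolds number is $\mathrm{Re}_p=V/(\nu K)$.

**Theorem 3.** *Let $\mu=0$, and let $K\to\infty$ and $V/\nu\to\infty$ in any manner.*

*(a) The steady state satisfies $\|u\|/V\to1$ and $\|u-v(Kx;B(x),U(x))\|=o(V)$. There are points $X\to\pi$ such that $u(X+\nu\xi/V)/V\to-\tanh(\xi/2)$, locally uniformly in $\xi$.*

*(b) If $\mathrm{Re}_p$ has a finite limit, zero included, then $E(n)/V^2\to e_n$, $T^>(n)/V^3\to t_n$ and $T^<(n)/V^3\to-t_n$. Whatever that limit is,*

$$\sum_{n\ge1}t_n=\frac1{3\pi},\qquad \lim_{n\to\infty}n^2e_n=\frac1{\pi^2}.$$

*(c) If $\mathrm{Re}_p\to0$, then $V\sim\sqrt2A/(\nu K^2)$, $U/V\to\sin(x/2)$, and the injected power is $\overline{fu}\sim\nu K^2V^2/2$.*

*Proof.* Rescale so that $V=1$ and $\nu\to0$. All constants below are independent of $\sigma$.

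*Bounds.* $H_0(b)$ is the maximum of the Rayleigh quotient $\overline{-b\psi^2\sin y-2\sigma^2\psi_y^2}\big/\overline{\psi^2}$. The trial function $1-\theta\sin y$, with $\theta=\min(1,b/2\sigma^2)$, gives $\frac12\ge b\theta/3$. Hence $b\le2(1+\sigma)$.

Let $|z|\le b$ and $v_{\rm lin}=\Re(ze^{iy})/\sigma$. For a solution of Eq. (12) at level $C$, examine the extrema of $v$ and of $v-v_{\rm lin}$. This gives

$$|v|\le\min\big\{\sqrt{2(C+b)},\ \sqrt{2C}+2b/\sigma\big\}.$$

So $|v|\le c$ at bounded levels. For Eq. (11), the min-max principle with trial fields $0$ and $w$ gives $C\le\min(b,\max w^2/2)\le c$. The same extremum argument, with $w$ in place of $v_{\rm lin}$, then gives $|u|\le c$.

Suppose that $C-H_0(|z|)\ge\gamma>0$. The difference $g=v^\pm-v^0$ satisfies

$$\mathcal Lg=C-H_0+g^2/2,\qquad \mathcal L=v^\pm-\sigma\partial_y. \tag{14}$$

It cannot vanish, since its slope would be negative at every zero. At a minimum of $|g|$, Eq. (14) gives $|g|\ge c\gamma$.

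On periodic functions, $\mathcal L^{-1}$ has a kernel of one sign, because $v^\pm$ has nonzero mean. So Eq. (14) also gives $\|\mathcal L^{-1}\|_{L^\infty\to L^\infty}\le c/\gamma$.

Now $\partial_Cv^\pm=\mathcal L^{-1}1$. The derivative of $v^\pm$ in the direction $\zeta$ of $z$ is $\mathcal L^{-1}\Im(\zeta e^{iy})$. This also equals $\phi-\mathcal L^{-1}(v^\pm\phi)$, with $\phi=\Re(\zeta e^{iy})/\sigma$. Therefore

$$|\partial_Cv^\pm|\le c_\gamma,\qquad|\partial_zv^\pm|\le c_\gamma/(1+\sigma). \tag{15}$$

*At most one transition.* Take an interval on which $C-H_0(|B(x)|)\ge\gamma$. Let $u^\pm(x)$ be $v^\pm$ at level $C$, evaluated at $y=Kx$ and $z=B(x)$. Since $|B'|\le b$, Eq. (15) shows that $u^\pm$ solve Eq. (11) up to $O(\nu)$.

Write $u=\frac{1+\tau}2u^++\frac{1-\tau}2u^-$. Then $\tau$ is bounded, $u^+-u^-\ge c\gamma$, and

$$\nu\tau'=-\tfrac14(u^+-u^-)(1-\tau^2)+O(\nu). \tag{16}$$

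Fix $\eta>0$. For small $\nu$, the strip $|\tau|\le1-\eta$ is crossed at most once, downward, over a length $O(\nu)$. Also $|\tau|>1+\eta$ is possible only within $O(\nu)$ of an endpoint, since otherwise $\tau$ would exceed its bound.

*The level.* If $C\ge\frac12+\gamma$, Eq. (16) holds on the whole circle, and periodicity forbids a crossing. Then $u$ is uniformly close to $u^+$ or to $u^-$. By Eq. (15) and averaging over the fast period, their means are at least $c\gamma-O(1/K)$ in modulus. This contradicts $\bar u=0$, so $\limsup C\le\frac12$.

For the opposite bound, work on $|x|\le\eta$. Put $\tilde u=u$ if $\sigma\le1$, and $\tilde u=u-\Re[(B-b)e^{iKx}]/\sigma$ if $\sigma>1$. In both cases

$$\tilde u^2/2-\nu\tilde u'-b\sin Kx=C+O(\eta+\nu).$$

Take $v^0$ and $\psi$ at $z=b$. Set $g=\tilde u-v^0(Kx)$ and $\rho=\psi^2(Kx)$, normalized to mean one. Since $\nu\rho'=-v^0\rho$,

$$\rho\,\big[C-\tfrac12+O(\eta+\nu)\big]\ge-\nu(\rho g)'.$$

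Integrate over whole periods of total length about $\eta$, between minima of $\rho$. This gives $C\ge\frac12-c(\eta+\nu+\nu/\eta)$. Hence $C\to\frac12$ and $\|u\|\to1$.

*The shock.* Convexity gives $H_0(|B|)\le|B|/2b$, and $|B|/b\to|\cos(x/2)|$. So Eq. (16) holds on $[\eta,2\pi-\eta]$ for every $\eta>0$. There $u$ follows $u^+$ up to some point $X$ and $u^-$ afterwards. By Eq. (15), we may replace the level $C$ by $\frac12$.

The fast means of $u^\pm$ are opposite, symmetric about $\pi$, and bounded away from zero near $\pi$. Thus $\bar u=0$ forces $X\to\pi$. Since $B(X)/b\to0$, Eq. (15) gives $u^\pm\to\pm1$ near $X$. Equation (16) then gives the hyperbolic tangent. This proves (a).

*Weak pump.* If $\sigma\to\infty$, the derivative of $v-v_{\rm lin}$ is $O(1/\sigma)$. Hence

$$v=v_{\rm lin}+p+O(1/\sigma),\qquad H=p^2/2+|z|^2/4\sigma^2+O(1/\sigma).$$

Equation (13) gives $b/\sigma\to\sqrt2$ and $U\to\sin(x/2)$. So $u=w+\sin(x/2)+o(1)$ in $L^2$, and $\overline{fu}\sim\overline{fw}\sim\nu K^2/2$. This proves (c).

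*Flux.* Under the hypothesis of (b), $u$ is asymptotic in $L^2$ to a fixed, bounded, piecewise continuous function of $(Kx,x)$. Approximating that function by trigonometric polynomials shows that $u^<\to U$ in $L^2$, where $U$ now denotes the limiting profile. Since $T(n)=2\nu n^2E(n)\to0$, we obtain

$$e_n=|\hat U_n|^2,\qquad t_n=2\Re\big(\hat U_n^*\,\widehat{(U^2/2)'}_n\big).$$

On $(-\pi,\pi)$, the profile $U$ is continuous, increases from $-1$ to $1$, and is smooth away from $0$. It is therefore absolutely continuous there. Its jump at $\pi$ gives $n|\hat U_n|\to1/\pi$. Its Fourier series converges boundedly, so

$$\sum_nt_n=\frac1{2\pi}\int_{-\pi}^\pi U^2U'\,dx=\frac1{3\pi}.\qquad∎$$

*Statistical equilibrium.* — Now let $\ell\le-1$ and $m\le-2$, with $f$ smooth and static. This includes the second setting of Ref. [1]. The linear operator has symbol $\lambda_k=\nu k^{2\ell}-\mu(ik)^{2m+1}$, and $\Lambda=\sum_{k\ne0}|\lambda_k|$ is finite. Two classical arguments restrict what an all-scale equilibrium can mean.

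**Proposition 1.** *(a) Add any ordinary viscosity $\kappa>0$ to Eq. (1). Uniformly in $\kappa$, and hence also in the limit $\kappa\to0$,*

$$E(n)\le\big(\Lambda+\|f'\|_\infty^{1/2}+1/t\big)^2n^{-2}.$$

*(b) In any Galerkin truncation of Eq. (1), every stationary probability measure is supported on a compact set of zero volume. In particular, no fluctuating mode is exactly Gaussian.*

*Proof.* (a) We follow Oleinik's one-sided estimate [18]. Let $M(t)=\max u_x$. The function $M-u_x$ is nonnegative with mean $M$, so $|k\hat u_k|\le M$. Differentiating the equation at a maximum of $u_x$ gives $\dot M\le-M^2+\Lambda M+\|f'\|_\infty$. The function $\Lambda+\|f'\|_\infty^{1/2}+1/t$ is a supersolution of this inequality.

(b) Every retained mode is damped, so there is an absorbing ball. The flow has the constant negative divergence $-2\nu\sum_{k\ge1}k^{2\ell}$, summed over the retained modes. Its attractor is therefore compact and has zero volume, and it supports every stationary measure. ∎

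A flat spectrum thus cannot continue to arbitrarily small scales. The proposition is compatible with the approximate Gaussianity seen at finite resolution, which we do not prove.

*Discussion.* — The Burgers run of Ref. [1] has $A=25000$, $\nu=1/200$ and $K\approx2730$. These values give $V\approx0.95$, $V/\nu\approx190$ and $\mathrm{Re}_p\approx0.07$, so Theorem 3(c) is the relevant limit. Table I compares its predictions with the published data, with no fitted parameter. We use ratios within a column of the published table, which do not depend on normalization.

TABLE I. Predicted and published transfer ratios. In the notation of Ref. [1], $R(p,q;1)$ is the transfer into $n=1$ from the modes $p$ and $q$.

| Ratio | Formula | Prediction | Ref. [1] |
|---|---|---|---|
| $T(2)/T(1)$ | $4E(2)/E(1)$ | $16/25=0.640$ | $0.634$ |
| $-R(1,2;1)/R(K-1,K;1)$ | $8\sqrt{E(1)E(2)}/V^2$ | $256/45\pi^2\approx0.576$ | $0.581$ |

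Ref. [1] also reports that dispersion acts like extra damping. Theorem 2 quantifies this effect. At fixed $A$, dispersion reduces the pump response, and so lowers the whole large-scale spectrum by the factor $[1+(\mu K/\nu)^2]^{-1}$.

By Theorem 3(c), a weak pump sends only the fraction $2\,\mathrm{Re}_p/(3\pi K)$ of its power around the loop. This is about $5\times10^{-6}$ in the run above. A strong pump behaves very differently. The critical points of $F$ are $x_j=(2j+1)\pi/(2K-1)$, where $F=(-1)^jb\cos(x_j/2)$. So $F$ has a unique minimum, at $j=-1$, and Theorem 1 applies with $G=F-\min F$.

Consequently, when $\nu\to0$ and $\mu/\nu\to0$ at fixed $K$, every solution approaches $\pm\sqrt{2(F-\min F)}$. Although the force has about $K$ periods, this profile has one shock, which dissipates all the injected power. If then $K\to\infty$, averaging gives $X\to\pi$, $F(X)/b\to0$ and $\|S\|^2\sim2b$. The power is again asymptotic to $u_{\rm rms}^3/3\pi$.

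Our limits come without rates. The dispersive loop at intermediate $\mathrm{Re}_p$ remains open, as does the nature of the flow that replaces the entropy shock when $|\mu|\gtrsim\nu$.

## DATA AVAILABILITY

No simulations were performed. The numerical data quoted are those published in Ref. [1].

---

[1] J.-Z. Zhu, arXiv:2212.01252.

[2] M. Kulkarni and A. G. Abanov, Phys. Rev. A **86**, 033614 (2012).

[3] P. J. Westervelt, J. Acoust. Soc. Am. **35**, 535 (1963); M. J. Lighthill, J. Sound Vib. **61**, 391 (1978).

[4] M. E. Schonbek, Commun. Partial Differ. Equ. **7**, 959 (1982).

[5] C. Kondo and P. G. LeFloch, SIAM J. Math. Anal. **33**, 1320 (2002); arXiv:0712.0094.

[6] B. Barker, J. C. Bronski, V. M. Hur and Z. Yang, *Asymptotic stability of sharp fronts*, as discussed in Ref. [7].

[7] G. Chen, N. Eun, M.-J. Kang and Y. Shen, arXiv:2602.22652; G. Chen, N. Eun and Y. Shen, arXiv:2612.26440.

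[8] B. Perthame and L. Ryzhik, Commun. Math. Sci. **5**, 473 (2007).

[9] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics* (Springer, 1997).

[10] R. M. Miura, C. S. Gardner and M. D. Kruskal, J. Math. Phys. **9**, 1204 (1968).

[11] L. Tartar, in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV* (Pitman, 1979); G.-Q. Chen and Y.-G. Lu, Chinese Sci. Bull. **34**, 15 (1989).

[12] C. De Lellis, F. Otto and M. Westdickenberg, Quart. Appl. Math. **62**, 687 (2004).

[13] P.-L. Lions, *Generalized Solutions of Hamilton-Jacobi Equations* (Pitman, 1982).

[14] A. Fathi, C. R. Acad. Sci. Paris Sér. I **327**, 267 (1998); G. Namah and J.-M. Roquejoffre, Commun. Partial Differ. Equ. **24**, 883 (1999).

[15] H. R. Jauslin, H. O. Kreiss and J. Moser, Proc. Sympos. Pure Math. **65**, 133 (1999).

[16] P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, *Homogenization of Hamilton-Jacobi equations* (unpublished, 1987); A. Piatnitski and V. Rybalko, arXiv:1206.3754.

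[17] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[18] O. A. Oleinik, Uspekhi Mat. Nauk **12**(3), 3 (1957).
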